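\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newenvironment{cproof}{\noindent\textit{Proof of the claim.}}{\hfill$\diamondsuit$\medskip}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\w}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title[Cactus-decompositions with near-optimal error]{Approximate cactus-decompositions with near-optimal error, in linear time}
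\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourneuf, Carmesin, Kurkofka and Planken proved that every $(q,k-1)$-unbreakable graph has a cactus-decomposition that displays all separations of order at most~$k$ up to edit-distance $2^{(q+k)^{O(1)}}$. We show that the best possible error lies between $q(k-1)$ and $qk+18q+7k$. For $k$-connected graphs it is $\Theta(k)$.

We also prove their conjecture that such a decomposition can be computed in linear time for fixed $q$ and~$k$, and our algorithm achieves error $qk+O(q+k)$. The proof cuts the graph along a maximal nested set of separations and then merges triangles into cycles.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dinitz, Karzanov and Lomonosov~\cite{DKL}, all minimum edge-cuts of a connected graph can be read off a single cactus. Tutte's decomposition~\cite{Tutte} does the same for the $2$-separations of a $2$-connected graph. For larger vertex-connectivity~$k$ this is impossible without some error. A small error suffices for $k=3$ and $k=4$, by work of Carmesin and Kurkofka~\cite{CK} and of Kurkofka and Planken~\cite{KP}. Recently, Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP} proved that a bounded error suffices for every~$k$. Their bound is exponential. In this paper we determine the right order of the error, and show how to attain it in linear time.

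A \emph{cactus-decomposition} is like a tree-decomposition, but its decomposition graph may contain disjoint cycles and special \emph{$P$-nodes}. It \emph{displays} the separations obtained by cutting a bridge, two edges of one cycle, or edges at one $P$-node, as well as the two \emph{trivial} separations $(\emptyset,V)$ and $(V,\emptyset)$; see Section~\ref{sec:prelim}. The \emph{edit-distance} of separations $(A,B)$ and $(C,D)$ is $\max\{|A\triangle C|,|B\triangle D|\}$.

\begin{theorem}[Version for $k$-connected graphs]\label{thm:kcon}
Every $k$-connected graph has a cactus-decomposition whose nontrivial displayed separations have order~$k$, and such that every $k$-separation has edit-distance at most $7k$ to a displayed one.
\end{theorem}

The main theorem of~\cite{BCKP} has a weaker hypothesis. A graph is \emph{$(q,k-1)$-unbreakable} if every separation $(A,B)$ of order less than $k$ has $|A\sm B|\le q$ or $|B\sm A|\le q$; so $k$-connected graphs are $(0,k-1)$-unbreakable. Given~$k$, say that a cactus-decomposition has \emph{error at most $d$} if it displays only $(\le k)$-separations and every $(\le k)$-separation has edit-distance at most $d$ to a displayed one. Let $d(q,k)$ be the least $d$ such that every $(q,k-1)$-unbreakable graph has such a decomposition. It is shown in \cite[Theorem~1.2]{BCKP} that $d(q,k)\le 2^{(q+k)^{O(1)}}$.

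\begin{theorem}[Main theorem]\label{thm:main}
For all $q\ge0$ and $k\ge1$,
\[
\max\{\,q(k-1),\ \lceil k/2\rceil-1\,\}\ \le\ d(q,k)\ \le\ qk+18q+7k .
\]
\end{theorem}

Thus $d(q,k)=\Theta((q+1)k)$ for $k\ge3$, and $d(q,k)=(1+o(1))qk$ as both $q$ and $k$ tend to infinity. The first lower bound holds already for split graphs, and the second for $k$-connected graphs.

Conjecture~1.3 of~\cite{BCKP} asks for an algorithm that runs in time $f(q,k)(|V|+|E|)$ and achieves error $\eta(q,k)$, for some computable $f$ and~$\eta$. We prove it with an $\eta$ whose leading term is optimal.

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm that, given $q\ge0$, $k\ge1$ and a $(q,k-1)$-unbreakable graph $G=(V,E)$, computes a cactus-decomposition of $G$ with error at most $qk+22q+11k$ in time $2^{O(qk)}(k+1)^{O(k^2)}(|V|+|E|)$.
\end{theorem}

We omit the case $k=0$, in which one $P$-node with an empty bag displays every $0$-separation.

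\subsection{An example and the size of the error}
Take a large clique, and for each set $Y$ of $k-1$ of its vertices add $q$ new vertices with neighbourhood~$Y$. This graph is $(q,k-1)$-unbreakable. Every set $X$ of $k$ clique vertices cuts off $qk$ new vertices, but a cactus can assign a new vertex to essentially one such~$X$, and there are far more sets $X$ than new vertices. This is the source of the term~$qk$.

It is also the only source. Call a component of $G-X$ \emph{full} if its neighbourhood is all of~$X$. In the example, the components cut off by $X$ are not full. If all components left by a separator are full, then our decomposition displays its separations with error at most $18q+7k$ (Theorem~\ref{thm:terminals}).

\subsection{A short outline of the proof}
Call a $k$-separation \emph{broad} if both sides have more than $2q+k$ vertices outside the separator.

\textbf{Step 1: Cutting.} We cut $G$ along a maximal nested set of broad separations. Unlike~\cite{BCKP}, we do not set aside the heavily crossed ones. Any other $k$-separation can be uncrossed with all separations at one node of the resulting tree simultaneously, at a cost independent of their number (Section~\ref{sec:uncross}).

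\textbf{Step 2: Triangles.} If an edge of the tree is heavily crossed, then each of its ends is either a \emph{triangle}, that is, a flower with three petals, or a node of degree two with a small bag (Section~\ref{sec:rings}). One pass from the root to the leaves removes the second option (Section~\ref{sec:exist}).

\textbf{Step 3: Merging.} We merge adjacent triangles into cycles whenever possible. No heavily crossed edge survives this, so every $k$-separation can be uncrossed at a single node or cycle (Section~\ref{sec:merge}).

Section~\ref{sec:algo} carries out these steps in linear time, starting from Korhonen's lean tree-decomposition~\cite{Kor}. Section~\ref{sec:lower} proves the lower bounds.

\subsection{Applications and perspectives}
Our existence proof works for any unbreakable set $W$ of \emph{terminals}, with the error counted in~$W$. This makes iteration straightforward. Every displayed separation has a side including any given bag~$U$. So if the error is~$d$, then $W\cap U$ is $(d,k)$-unbreakable in~$G$, and the theorem applies again with $k+1$ in place of~$k$. Starting from a connected graph, the errors obey $d_k\le(k+18)d_{k-1}+7k$ with $d_0=0$, so they are $k^{O(k)}$. The iteration in~\cite{BCKP} passes to unbreakable minors instead, with a bound that is computable but not explicit.

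We do not determine the constant for $k$-connected graphs, which is between $1/2$ and~$7$. Our decomposition also depends on choices, so it does not replace the canonical flowers of~\cite{BCKP}.

\subsection{Related work}
From~\cite{BCKP} we take the definitions and the idea of uncrossing with the stars of a maximal nested set. That paper also points to Korhonen's algorithm as evidence for its conjecture, and leaves open how to recover the cycles from a lean tree-decomposition. We use none of its theorems, and need neither three-dimensional corner diagrams nor coverings.

Splitting into triangles and merging them afterwards is how Hopcroft and Tarjan~\cite{HT} find triconnected components. Our rings are flowers in the sense of Oxley, Semple and Whittle~\cite{OSW}, and are related to the wheels of Pettie and Yin~\cite{PY}. Tree-like representations of minimum separations up to an equivalence were obtained by Clark and Whittle~\cite{CW} relative to a tangle, and by Wilkes~\cite{Wil}, building on Dunwoody and Kr\"on~\cite{DK}, for cuts between ends. These equivalences do not bound the edit-distance.

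\section{Separations, stars and cacti}\label{sec:prelim}

Graphs are finite and simple. We write $V=V(G)$, and $N(U)$ for the set of neighbours of $U$ outside~$U$.

\subsection{Separations}
A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ and no edge between its \emph{strict sides} $s^+:=A\sm B$ and $s^-:=B\sm A$. Its \emph{separator} is $\partial s:=A\cap B$, its \emph{order} is $|\partial s|$, and its \emph{inverse} is $s^*:=(B,A)$. It is \emph{proper} if both strict sides are nonempty. A statement involving $s^\pm$ is asserted for both signs.

We write $r\le s$ if $r^+\se s^+$ and $r^-\supseteq s^-$. We call $r$ and $s$ \emph{nested} if $r$ or $r^*$ is comparable with~$s$. The separation $r\wedge s$ has strict sides $r^+\cap s^+$ and $r^-\cup s^-$.

A component $K$ of $G-\partial s$ is \emph{full} if $N(K)=\partial s$. Let $Z(s)$ be the union of the components that are not full. The separation $s$ is \emph{tight} if both strict sides include a full component.

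\subsection{Stars and trees}
A \emph{star} is a set $\sigma$ of proper separations with $b\le c^*$ for all distinct $b,c\in\sigma$. Then $b^+$ avoids $c^+\cup\partial c$, and $b$ and $c$ are incomparable. Put $V_\sigma:=V\sm\bigcup_{b\in\sigma}b^+$. A separation $r$ \emph{fits} $\sigma$ if every $b\in\sigma$ satisfies $b\le r$ or $b\le r^*$.

Our nested sets are sets of pairwise nested proper separations that are closed under inversion. Every nested set $\cN$ corresponds to a tree-decomposition whose oriented edges induce the elements of $\cN$ bijectively~\cite{RS}. We denote its tree by~$T$. For a subtree $Q$, the edges leaving $Q$ induce a star $\sigma_Q$, oriented so that each $b^+$ lies away from~$Q$. The bag of a node $t$ is $V_{\sigma_t}$. We use two standard facts. A proper separation is nested with all of $\cN$ if and only if it fits some~$\sigma_t$. And if $r\in\cN$ fits $\sigma_t$, then $r\in\sigma_t$ or $r^*\in\sigma_t$.

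\subsection{Cactus-decompositions}
Following~\cite{BCKP}, a \emph{cactus-decomposition} of $G$ consists of a connected graph $C$ whose cycles are pairwise disjoint, a set of nodes of $C$ called \emph{$P$-nodes}, and a \emph{bag} $V_x\se V$ for each node~$x$. We require that $G=\bigcup_xG[V_x]$, and that the nodes whose bags contain any given vertex induce a connected subgraph of~$C$.

A bipartition $(U,\bar U)$ of $V(C)$ induces the separation $(\bigcup_{x\in U}V_x,\bigcup_{x\in\bar U}V_x)$. Its separator is the union of the \emph{adhesion sets} $V_x\cap V_y$ of the edges $xy$ between $U$ and~$\bar U$. This separation is \emph{displayed} if there is at most one such edge, or there are exactly two and they lie on one cycle, or all of them are incident with one $P$-node.

\subsection{Broad separations}
We assume the following until the end of Section~\ref{sec:algo}.

\begin{setting}\label{setting}
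Let $q\ge0$ and $k\ge1$, let $W\se V$, and write $\w U:=|U\cap W|$. Assume that $W$ is $(q,k-1)$-unbreakable in $G$, that is, every separation $s$ of order less than $k$ has $\w{s^+}\le q$ or $\w{s^-}\le q$. Put
\[
\beta:=2q+k\qquad\text{and}\qquad\gamma_0:=6q+2k .
\]
\end{setting}

The main case is $W=V$. Unbreakability can be restated as follows.
\begin{equation}\label{eq:U}
\text{If $U,U'$ are disjoint and non-adjacent, and $\w U,\w{U'}>q$, then $|N(U)|\ge k$.}
\end{equation}
A separation $s$ of order at most $k$ is \emph{broad} if $\w{s^\pm}>\beta$; it then has order exactly~$k$. For $r=(A,B)$ and $s=(C,D)$, put
\[
\dist(r,s):=\max\{\w{A\triangle C},\w{B\triangle D}\}\quad\text{and}\quad\Delta(r,s):=(r^+\cap s^-)\cup(r^-\cap s^+).
\]
Both symmetric differences lie in $\Delta(r,s)\cup\partial r\cup\partial s$. So if $r$ and $s$ have order at most~$k$, then
\begin{equation}\label{eq:dist}
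\dist(r,s)\le\w{\Delta(r,s)}+2k\qquad\text{and}\qquad\dist(s,(\emptyset,V))\le\w{s^+}+k .
\end{equation}

The next three lemmas are variants of known facts; compare \cite[Sections~5 and~12]{BCKP}, \cite{DK} and \cite[Sections~2 and~3]{Wil}.

\begin{lemma}\label{lem:Z}
If $s$ is broad, then $\w{Z(s)}\le qk$.
\end{lemma}
\begin{proof}
For $x\in\partial s$, let $U_x$ be the union of the components of $G-\partial s$ that are not adjacent to~$x$. Applying \eqref{eq:U} to $U_x\cap s^+$ and $s^-$ gives $\w{U_x\cap s^+}\le q$, so $\w{s^+\sm U_x}>q$. Applying it to $U_x$ and $s^+\sm U_x$ gives $\w{U_x}\le q$. Finally, $Z(s)$ is the union of the $k$ sets~$U_x$.
\end{proof}

\begin{lemma}\label{lem:component}
Let $b\le r$ be broad with $\partial b\ne\partial r$. Then the nonempty set $\partial b\sm\partial r$ lies in a single component $K\se r^+$ of $G-\partial r$. This component is full, and $b^+\sm K$ is a union of components of $G-\partial r$ that are not full.
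\end{lemma}
\begin{proof}
Let $K$ be a component of $G-\partial r$ that meets $\partial b$. Then $K\se r^+$. As $b^+$ avoids $\partial r$, we have $N(b^+\sm K)\se\partial b\sm K$. So $\w{b^+\sm K}\le q$ by~\eqref{eq:U}, and hence $\w{b^+\cap K}>q$. By \eqref{eq:U} again, $N(K)=\partial r$ and $N(b^+\cap K)=\partial b$. The latter gives $\partial b\se K\cup\partial r$. Any other component meeting $b^+$ therefore avoids $\partial b$. So it lies in $b^+$ and has its neighbours in $\partial b\cap\partial r\ne\partial r$.
\end{proof}

The \emph{corners} of two separations $s,b$ are the four sets $s^\eps\cap b^\delta$ with $\eps,\delta\in\{+,-\}$. Their \emph{links} are the four sets $\partial s\cap b^\delta$ and $\partial b\cap s^\eps$.

\begin{lemma}\label{lem:links}
Let $s,b$ have order at most $k$, and let every corner contain more than $q$ vertices of~$W$. Then the four links have the same size $\ell$, and $|\partial s\cap\partial b|=k-2\ell$. In particular, $\ell=0$ if and only if $\partial s=\partial b$.
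\end{lemma}
\begin{proof}
Both separations have order~$k$. By~\eqref{eq:U},
$|\partial s\cap b^\delta|+|\partial b\cap s^\eps|+|\partial s\cap\partial b|\ge k$
for all $\eps,\delta$. For opposite corners the left-hand sides sum to $|\partial s|+|\partial b|=2k$, so equality holds throughout. Hence the two links in $\partial s$ have the same size, and so do the two in $\partial b$. All four agree since $|\partial s|=|\partial b|$.
\end{proof}

\section{Uncrossing with a star}\label{sec:uncross}

In this section we make a separation fit a star, and bound the cost independently of the size of the star.

Let $\sigma$ be a star of broad separations and let $s$ be a $k$-separation. A sign $\eps$ is \emph{allowed} for $b\in\sigma$ if $\w{b^+\cap s^\eps}>q$. Since $\w{b^+}>2q+k$, at least one sign is allowed. If both are, then $b$ is \emph{mixed}. A \emph{signing} of $\sigma$ chooses an allowed sign $\eps(b)$ for every~$b$. Given a signing, put
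\[
R_b:=b^+\cap s^{-\eps(b)} .
\]
The \emph{uncrossing} $s'$ of $s$ is obtained as follows: for each $b\in\sigma$, move all of $b^+$ to the strict side with sign $\eps(b)$, and move $\partial b\cap s^{-\eps(b)}$ into the separator.

\begin{keylemma}\label{key:uncross}
In this situation the following hold.
\begin{enumerate}
\item\label{u1} $s'$ is a separation of order at most $k$ that fits $\sigma$, and $\Delta(s,s')=\bigcup_{b\in\sigma}R_b$.
\item\label{u2} If $\partial s\not\se V_\sigma$, then the sum of $\w{R_b}$ over all $b\in\sigma$ that are not mixed is at most~$4q$.
\end{enumerate}
If moreover $\partial s\ne\partial b$ for all $b\in\sigma$, then:
\begin{enumerate}[resume]
\item\label{u3} If $\partial s\se V_\sigma$, then $\partial s'=\partial s$ and $\Delta(s,s')\se Z(s)$.
\item\label{u4} At most two members of $\sigma$ are mixed.
\end{enumerate}
\end{keylemma}
\begin{proof}
Put $x_b:=|\partial s\cap b^+|$, $y_b:=|\partial b\cap s^{-\eps(b)}|$ and $x:=\sum_bx_b$. The set $b^+\cap s^{\eps(b)}$ has at most $x_b+k-y_b$ neighbours. Applying \eqref{eq:U} to this set and $b^-$ gives
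\begin{equation}\label{eq:xy}
y_b\le x_b .
\end{equation}

\ref{u1}. No vertex of $b^+\cup\partial b$ lies on the strict side of $s'$ with sign $-\eps(b)$. Within $V_\sigma$ we only move vertices into the separator. So $s'$ is a separation that fits $\sigma$, and $\Delta(s,s')$ is as claimed. Its order is at most $k-\sum x_b+\sum y_b\le k$.

\ref{u2}. Here $x>0$. We have
\begin{equation}\label{eq:nbR}
N(R_b)\se(\partial s\cap b^+)\cup(\partial b\cap s^{-\eps(b)})\cup(\partial s\cap\partial b),
\end{equation}
and the last set lies in $\partial s\cap V_\sigma$, which has size $k-x$. Call $J\se\sigma$ \emph{light} if $\sum_{b\in J}x_b<x/2$. For nonempty light $J$, the set $R_J:=\bigcup_{b\in J}R_b$ has at most $k-x+2\sum_{b\in J}x_b<k$ neighbours by~\eqref{eq:xy}. It is disjoint from and non-adjacent to $b^+\cap s^{\eps(b)}$ for any $b\in J$. So $\w{R_J}\le q$ by~\eqref{eq:U}.

Let $J$ be a maximal light set of non-mixed members. Every other non-mixed member has $x_b>0$. Discarding one of these leaves members whose $x_b$ sum to at most $x/2$, and discarding a second leaves a light set. So the non-mixed members are covered by two light sets and at most two single members. Each of these four contributes at most~$q$.

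\ref{u3}. Here all $x_b$ and $y_b$ vanish, so $\partial s'=\partial s$. By \eqref{eq:nbR}, each $R_b$ is a union of components of $G-\partial s$ whose neighbours lie in $\partial s\cap\partial b\ne\partial s$.

\ref{u4}. Suppose that three members are mixed, and let $b$ be one with $x_b$ least. Lemma~\ref{lem:links} applies to $s$ and $b$, since $c^+\se b^-$ for the other two members~$c$. It gives $0<x_b=|\partial s\cap b^-|$. But $|\partial s\cap b^-|\ge2x_b$, a contradiction.
\end{proof}

\section{Rings and triangles}\label{sec:rings}

The aim of this section is Key Lemma~\ref{key:split}, which describes a star one of whose members is heavily crossed.

\begin{definition}[Ring]
A \emph{ring} is a star $\sigma=\{b_i:i\in\mathbb Z_m\}$ of $m\ge3$ broad separations such that $V_\sigma$ is the disjoint union of a set $X$ and nonempty sets $L_i$ ($i\in\mathbb Z_m$) of equal size, where
\[
\partial b_i=X\cup L_{i-1}\cup L_i
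\]
and every edge of $G[V_\sigma]$ lies within some $\partial b_i$. A \emph{triangle} is a ring with $m=3$; for these the condition on edges is automatic.
\end{definition}

The \emph{pattern} of the ring on $b_i$ is the unordered pair $\{L_{i-1},L_i\}$. The \emph{pattern} of a separation $s$ on $b$ is $\{\partial b\cap s^+,\partial b\cap s^-\}$.

\begin{lemma}\label{lem:fitring}
Let $r=(A,B)$ be a proper $(\le k)$-separation that fits a ring $\{b_i:i\in\mathbb Z_m\}$, and put $A_i:=b_i^+\cup\partial b_i$. Then $I:=\{i:b_i\le r\}$ is a nonempty proper interval of $\mathbb Z_m$, and $r=(\bigcup_{i\in I}A_i,\bigcup_{i\notin I}A_i)$.
\end{lemma}
\begin{proof}
The sets $A_i$ cover $V$, with $A_i\se A$ for $i\in I$ and $A_i\se B$ for $i\notin I$. As $r$ is proper, $I$ is neither empty nor everything. So $\partial r$ includes $X$, and it includes $L_i$ whenever exactly one of $i,i+1$ lies in~$I$. Since $|X|+2|L_i|=k$, there are only two such~$i$, and $\partial r$ contains nothing else. The assertion follows.
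\end{proof}

\begin{lemma}\label{lem:glue}
Let $\sigma\ni b$ and $\tau\ni b^*$ be rings with the same pattern $\{L,L'\}$ on $b$ and~$b^*$, and assume that no edge joins $L$ to~$L'$. Then $\rho:=(\sigma\sm\{b\})\cup(\tau\sm\{b^*\})$ is a ring, and the patterns on its members are unchanged.
\end{lemma}
\begin{proof}
The members of $\sigma\sm\{b\}$ are $\le b^*$ and those of $\tau\sm\{b^*\}$ are $\le b$, so $\rho$ is a star. We have $G[V_\rho]=G[V_\sigma]\cup G[V_\tau]$ and $V_\sigma\cap V_\tau=\partial b$. Both rings have $X=\partial b\sm(L\cup L')$. We obtain the cyclic order for $\rho$ by going from $L$ to $L'$ in $\sigma\sm\{b\}$ and back in $\tau\sm\{b^*\}$. An edge within $\partial b$ avoids $L$ or~$L'$, so it lies in the separator of a neighbour of $b$ in~$\sigma$.
\end{proof}

\begin{definition}
A $(\le k)$-separation $s$ \emph{$\gamma$-splits} a broad separation $b$ if
\[
\partial s\ne\partial b,\qquad\w{s^\pm\cap b^+}>q\qquad\text{and}\qquad\w{s^\pm\cap b^-}>\gamma .
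\]
\end{definition}

\begin{lemma}\label{lem:triangle}
If $s$ $\beta$-splits $b$, then $\{b,\ s\wedge b^*,\ s^*\wedge b^*\}$ is a triangle. Its pattern on $b$ is that of~$s$.
\end{lemma}
\begin{proof}
These three separations form a star $\sigma$. The set $V_\sigma$ consists of $X:=\partial s\cap\partial b$ and the three links $\partial b\cap s^+$, $\partial s\cap b^-$ and $\partial b\cap s^-$. Each of the three separators is the union of $X$ and two of these links. By Lemma~\ref{lem:links}, the links are nonempty and of equal size, and the separators have size~$k$. All strict sides contain more than $\beta$ vertices of~$W$.
\end{proof}

A triangle $\{b,u,v\}$ \emph{refines} a star $\sigma\ni b$ \emph{at $b$} if every other member of $\sigma$ is $\le u$ or $\le v$. Then $u$ and $v$ fit~$\sigma$.

\begin{keylemma}\label{key:split}
Let $\sigma$ be a star of broad separations, and assume that $s$ $\gamma_0$-splits $b\in\sigma$. Then one of the following holds.
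\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{sa} Some triangle refines $\sigma$ at $b$ and has the same pattern on $b$ as~$s$.
\item\label{sb} $\sigma=\{b,c\}$, where $\w{V_\sigma}\le2\beta+3k$ and $\partial s\ne\partial c$, and both signs $\eps$ satisfy
\[
\w{s^\eps\cap c^-}\ge\w{s^\eps\cap b^+}\qquad\text{and}\qquad\w{s^\eps\cap c^+}\ge\w{s^\eps\cap b^-}-\beta-k .
\]
\end{enumerate}
\end{keylemma}
\begin{proof}
By Lemma~\ref{lem:links}, the links of $s$ and $b$ have a common size $\ell>0$. We uncross $s$ with the star $\sigma\sm\{b\}$, and call a signing of this star \emph{good} if the uncrossing $s'$ satisfies $\w{s'^\pm\cap b^-}>\beta$.

\begin{claim}
If there is a good signing, then \ref{sa} holds.
\end{claim}
\begin{cproof}
Uncrossing does not change $s$ on $b^+$. So $s'$ $\beta$-splits $b$, and the links of $s'$ and $b$ have size~$\ell$ too. Since $\partial b\cap s'^\eps\se\partial b\cap s^\eps$ for both signs, $s'$ and $s$ have the same pattern on~$b$. Every $c\in\sigma\sm\{b\}$ satisfies $c\le s'\wedge b^*$ or $c\le s'^*\wedge b^*$. So Lemma~\ref{lem:triangle} provides the triangle.
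\end{cproof}

Suppose first that no member of $\sigma\sm\{b\}$ is mixed. As $\partial s$ meets $b^+$, Key Lemma~\ref{key:uncross}\ref{u2} applied to $\sigma$ gives $\w{\Delta(s,s')}\le4q$. Hence $\w{s'^\pm\cap b^-}>\gamma_0-4q-k=\beta$, and the signing is good.

So let $c\in\sigma\sm\{b\}$ be mixed. If $\sigma$ has a third member $c'$, give $c$ the sign opposite to that of~$c'$. This signing is good, as $c^+$ and $c'^+$ end up on different sides. So we may assume that $\sigma=\{b,c\}$. If $\w{s^\eps\cap b^-\cap c^-}>\beta$ for some sign $\eps$, then giving $c$ the sign $-\eps$ is good.

Otherwise $\w{s^\pm\cap b^-\cap c^-}\le\beta$, and we have~\ref{sb}. Indeed, $V_\sigma$ is covered by these two sets and $\partial s\cup\partial b\cup\partial c$. The separator $\partial s$ meets $b^+$ while $\partial c$ does not. The two inequalities follow from $b^+\se c^-$ and $b^-\se c^+\cup\partial c\cup(b^-\cap c^-)$.
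\end{proof}

\section{From a nested set to a cactus}\label{sec:merge}

In this section we turn a suitable nested set into a cactus-decomposition. Let $\cN$ be a nested set of broad separations. We root its tree $T$ at a node of degree at most one. The \emph{top} of a non-root node $t$ is the member of $\sigma_t$ induced by the edge to its parent. A node $t$ is \emph{saturated} if every broad separation that fits $\sigma_t$ lies in~$\cN$.

\begin{definition}[Prepared]
For $\gamma\ge\gamma_0$, we call $\cN$ \emph{$\gamma$-prepared} if:
\begin{enumerate}[label={\normalfont(P\arabic*)}]
\item\label{P1} every tight broad separation that is nested with all of $\cN$ lies in $\cN$;
\item\label{P2} a node $t$ is saturated whenever some member of $\sigma_t$ is $\gamma_0$-split;
\item\label{P3} the top of a node of degree two is never $\gamma$-split.
\end{enumerate}
\end{definition}

If $\cN$ is a maximal nested set of broad separations, then \ref{P1} and \ref{P2} hold. The algorithm will need the weaker conditions.

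\begin{keylemma}\label{key:merge}
Let $\cN$ be $\gamma$-prepared. Then Construction~\ref{con} yields a cactus-decomposition whose nontrivial displayed separations have order~$k$, and every $(\le k)$-separation $s$ has a displayed separation $r$ with
\[
\dist(s,r)\le qk+2\gamma+6q+3k .
\]
If $\cN$ is maximal, then $qk$ can be replaced by $\min\{qk,\w{Z(s)}\}$.
\end{keylemma}

\subsection{The construction}
An edge $tt'$ of $T$ is \emph{matched} if $\sigma_t$ and $\sigma_{t'}$ are triangles with the same pattern $\{L,L'\}$ on the separation induced by this edge, and no edge of $G$ joins $L$ to~$L'$. A \emph{ring class} is a maximal subtree of $T$ in which the star of every node is a triangle and every edge is matched. By Lemma~\ref{lem:glue} and induction, $\sigma_Q$ is a ring for every ring class~$Q$.

For a $k$-set $X$, an \emph{$X$-node} is a node of positive degree all of whose edges have adhesion set~$X$. An \emph{$X$-class} is a maximal subtree of $X$-nodes. All these classes, of both kinds, are pairwise disjoint.

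\begin{construction}\label{con}
Modify the tree-decomposition as follows.
\begin{enumerate}
\item Replace each ring class $Q$, where $\sigma_Q=\{b_i:i\in\mathbb Z_m\}$, by a cycle with nodes $x_i$ and bags $\partial b_i$. Attach the edge that induces $b_i$ to~$x_i$.
\item Replace each $X$-class $Q$ by a $P$-node with bag $X$, and attach to it all edges leaving~$Q$. For each component $K$ of $G[V_{\sigma_Q}]-X$, attach to it a new leaf with bag $K\cup X$.
\end{enumerate}
\end{construction}

Each replacement inserts a decomposition of $G[V_{\sigma_Q}]$ and reattaches every edge leaving $Q$ at a bag that includes its adhesion set. The new cycles are disjoint. So the result is a cactus-decomposition, and the remaining edges of $T$ induce the same separations as before. A nontrivial displayed separation has as its separator an adhesion set of $T$ or a set $X\cup L_i\cup L_j$ from a ring, so its order is~$k$.

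By Lemma~\ref{lem:fitring}, every proper $(\le k)$-separation that fits $\sigma_Q$ for a ring class $Q$ is displayed. The $P$-node of an $X$-class $Q$ displays every proper separation with separator $X$ that fits~$\sigma_Q$. In particular, all separations in $\cN$ are displayed.

\subsection{Crossed edges and \texorpdfstring{$P$}{P}-nodes}
Assume from now on that $\cN$ is $\gamma$-prepared.

\begin{lemma}\label{lem:matched}
If $s$ $\gamma$-splits both $b\in\cN$ and $b^*$, then the edge that induces $b$ is matched.
\end{lemma}
\begin{proof}
Let $t$ be an end of this edge, say $b\in\sigma_t$, and apply Key Lemma~\ref{key:split} to~$\sigma_t$. In outcome~\ref{sb} we have $\sigma_t=\{b,c\}$ with $\w{s^\pm\cap c^-}>\gamma$ and $\w{s^\pm\cap c^+}>\gamma-\beta-k\ge q$. So $s$ $\gamma$-splits both $b$ and~$c$. One of them is the top of~$t$, contradicting~\ref{P3}.

Hence some triangle $\{b,u,v\}$ refines $\sigma_t$ at $b$ and has the pattern of~$s$. By \ref{P2} we have $u,v\in\cN$. Since $b<u^*$ and $b<v^*$, neither $u^*$ nor $v^*$ lies in~$\sigma_t$. So $u,v\in\sigma_t$, and thus $\sigma_t=\{b,u,v\}$. The same holds at the other end. No edge joins the two sets of the common pattern, as they lie in $s^+$ and~$s^-$.
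\end{proof}

\begin{lemma}\label{lem:Pnode}
Let $s$ be tight and broad, and assume that $X:=\partial s$ is an adhesion set of~$T$. Then some displayed separation $r$ has $\dist(s,r)\le\w{Z(s)}$.
\end{lemma}
\begin{proof}
All components in this proof are components of $G-X$. At least two of them are full.

\begin{claim}
Let $b\in\sigma_t$ with $\partial b=X$, where $t$ is not an $X$-node. Then $b$ is the only member of $\sigma_t$ with separator $X$, and $b^-$ includes exactly one full component.
\end{claim}
\begin{cproof}
For each $c\in\sigma_t$ with $\partial c\ne X$, let $K_c$ be the full component that Lemma~\ref{lem:component} provides for $c\le b^*$. Fix one such member $c_0$ and put $K:=K_{c_0}$. Let $R$ be the union of $K$ and all $c^+$ with $K_c=K$. By Lemma~\ref{lem:component}, $R$ is a union of components, of which only $K$ is full. Let $r$ be the separation with $r^+=R$ and $\partial r=X$.

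If $K_c=K$, then $c\le r$. For every other $c\in\sigma_t$, the set $c^+\cup\partial c$ avoids~$K$. When $\partial c\ne X$, this follows from Lemma~\ref{lem:component}. When $\partial c=X$, it holds because $c^+$ is a union of components and $K$ meets $\partial c_0$. Hence $c^+\cup\partial c$ avoids $R$, and $c\le r^*$.

So $r$ fits $\sigma_t$. It is tight, and it is broad since $c_0\le r\le b^*$. By~\ref{P1}, $r$ or $r^*$ lies in~$\sigma_t$. As $R$ meets the bag of~$t$, it is~$r^*$. Every member of $\sigma_t$ with separator $X$ is $\le r^*$, and hence equal to~$r^*$. In particular $b^-=R$.
\end{cproof}

All adhesion sets of $T$ have size $k$, so the edges with adhesion set $X$ form a subtree~$T_X$. By the claim, its nodes other than $X$-nodes are leaves of~$T_X$. If there is no $X$-node, then $T_X$ is a single edge with exactly one full component on each side. Otherwise there is just one $X$-class, and each branch at its $P$-node includes at most one full component. In both cases, some displayed separation $r$ with separator $X$ distributes the full components as $s$ does. Then $r$ and $s$ differ only on~$Z(s)$.
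\end{proof}

\subsection{Proof of Key Lemma~\ref{key:merge}}
Let $s$ have order at most~$k$. If $s$ is not broad, then it is within distance $\beta+k$ of a trivial separation by~\eqref{eq:dist}. So let $s$ be broad, whence $\w{Z(s)}\le qk$ by Lemma~\ref{lem:Z}. If $s$ is not tight, then it is within distance $\w{Z(s)}+k$ of a trivial separation. By Lemma~\ref{lem:Pnode} we may therefore assume that $s$ is tight and that $\partial s$ is not an adhesion set of~$T$.

Contract every ring class of $T$ to a node. No remaining edge is matched. So by Lemma~\ref{lem:matched}, each remaining edge induces a separation $b$ with
\begin{equation}\label{eq:minority}
\min\{\w{s^+\cap b^+},\w{s^-\cap b^+}\}\le\gamma .
\end{equation}
Direct the edge away from~$b^+$. This orientation of a finite tree has a sink, which is a ring class or a single node of~$T$. Let $\sigma$ be its star. Every $b\in\sigma$ satisfies~\eqref{eq:minority}.

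Give each $b\in\sigma$ a sign $\eps$ that maximises $\w{s^\eps\cap b^+}$, so that $\w{R_b}\le\gamma$. Let $s'$ be the uncrossing and $\Delta:=\Delta(s,s')$. By Key Lemma~\ref{key:uncross},
\begin{equation}\label{eq:twocases}
\w\Delta\le2\gamma+4q,\qquad\text{or}\qquad\partial s'=\partial s\ \text{ and }\ \Delta\se Z(s).
\end{equation}
If $s'$ is displayed, then $\dist(s,s')\le\w\Delta+2k$ and we are done. So assume that it is not. We compare $s$ with a trivial separation instead. Since $s^\eps\se s'^\eps\cup\partial s'\cup\Delta$ for both signs, \eqref{eq:dist} gives a trivial separation $r$ with
\[
\dist(s,r)\le\min\{\w{s'^+},\w{s'^-}\}+\w\Delta+2k .
\]
If $s'$ is not broad, this is at most $\beta+\w{Z(s)}+2\gamma+4q+2k$, as required.

Finally, let $s'$ be broad. It fits $\sigma$ but is not displayed. So the sink is not a ring class, and $s'$ is nested with all of $\cN$ but does not lie in~$\cN$. This cannot happen if $\cN$ is maximal. In general, \ref{P1} shows that $s'$ is not tight, so one of its strict sides has at most $qk$ vertices of $W$ by Lemma~\ref{lem:Z}. The second case of \eqref{eq:twocases} is impossible, since it would make $s'$ tight like~$s$. Hence $\dist(s,r)\le qk+2\gamma+4q+2k$.\qed

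\section{The approximate cactus-decomposition}\label{sec:exist}

We now find a prepared set and deduce the upper bound.

\begin{lemma}\label{lem:degtwo}
If a nested set includes a triangle $\{c,u,v\}$, then the node $t$ with $c\in\sigma_t$ does not have degree two.
\end{lemma}
\begin{proof}
If $\sigma_t=\{c,c'\}$, then $u,v\le c'\le c^*$. So $c'$ and $c^*$ both fit the triangle, with the same interval. By Lemma~\ref{lem:fitring} they are equal, although they are induced by different edges.
\end{proof}

\begin{lemma}\label{lem:exist}
Some maximal nested set of broad separations is $\gamma_0$-prepared.
\end{lemma}
\begin{proof}
Start with any maximal nested set of broad separations, so that all nodes are saturated. Root its tree, and visit the non-root nodes from the top down.

Suppose that the current node $t$ has degree two and that its top $c$ lies in some triangle $\{c,u,v\}$. Then delete the separations induced by all edges below~$t$, add $u,v$ and their inverses, and extend the result to a maximal nested set of broad separations. The nodes other than $t$ and its descendants keep their stars, as they are saturated. By Lemma~\ref{lem:degtwo}, the new node with top $c$ does not have degree two. We continue with its children.

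A visited node never changes again and $G$ has finitely many separations, so the process ends. Afterwards no top of a node of degree two lies in a triangle. By Lemma~\ref{lem:triangle}, this gives~\ref{P3}. Conditions \ref{P1} and \ref{P2} follow from maximality.
\end{proof}

\begin{theorem}\label{thm:terminals}
Assume Setting~\ref{setting}. Then $G$ has a cactus-decomposition whose nontrivial displayed separations have order $k$, and such that every $(\le k)$-separation $s$ has a displayed separation $r$ with
\[
\dist(s,r)\le\min\{qk,\w{Z(s)}\}+18q+7k .
\]
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:exist} with Key Lemma~\ref{key:merge}, where $2\gamma_0+6q+3k=18q+7k$.
\end{proof}

With $W=V$ this proves Theorem~\ref{thm:kcon} and the upper bound in Theorem~\ref{thm:main}.

\section{The linear-time algorithm}\label{sec:algo}

In this section $W=V$. We compute a $\gamma_1$-prepared set, where $\gamma_1:=\gamma_0+\beta+k=8q+4k$. We use the following consequence of Korhonen's algorithm, applied to compute a $(k+1)$-lean tree-decomposition.

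\begin{theorem}[Korhonen~\cite{Kor}]\label{thm:Kor}
In time $(k+1)^{O(k^2)}|V|+O(|E|)$ one can deterministically compute a tree-decomposition of $G$ with adhesion sets of size at most $k$, such that $\min\{|A\cap U|,|B\cap U|\}\le k$ for every bag $U$ and every $(\le k)$-separation $(A,B)$ of~$G$.
\end{theorem}

Apart from this call, \emph{constant} will mean $2^{O(k(q+k))}$, and \emph{linear} will mean a constant times $|V|+|E|$. Put
\[
h:=k+qk+(k+3)\beta\qquad\text{and}\qquad p:=2h+k .
\]

The \emph{skeleton} $H_\sigma$ of a star $\sigma$ of broad separations is obtained from $G[V_\sigma]$ by adding, for each $b\in\sigma$, a \emph{marker} vertex with neighbourhood~$\partial b$. The separations of $G$ that fit $\sigma$ correspond to the separations of $H_\sigma$ with no marker in the separator. Broadness can be read off $H_\sigma$ by counting each marker as $\beta+1$ vertices. For a node or subtree $Q$ we write $H_Q:=H_{\sigma_Q}$. A node $t$ is \emph{small} if $|H_t|\le p$, where $|H|$ denotes the number of vertices.

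We store a nested set by its tree and the skeletons of its nodes. The tree has $O(|V|)$ nodes, because every non-root node of degree at most two has a vertex in its bag that is not in the bag of its parent. So the skeletons have linear total size. They can be built from a tree-decomposition in linear time: assign each edge of $G$ to the topmost bag containing it, and find the edges inside adhesion sets by radix sort. A node whose skeleton has $O(p)$ vertices can be \emph{saturated by brute force} in constant time, by going through the broad separations of the skeleton and adding each one that is nested with those added before. All resulting nodes are then saturated.

\subsection{A first nested set}
Take the decomposition of Theorem~\ref{thm:Kor}. Contract edges until no bag is included in a neighbouring one, and choose a root. Whenever several child edges of a node have the same adhesion set~$Y$, hang these children from a binary tree of new nodes with bag~$Y$. The conclusion of Theorem~\ref{thm:Kor} still holds. Now distinct edges induce distinct proper separations, and no node has more than three edges with the same adhesion set. Call this tree~$T^\circ$.

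Let $\cN_0$ consist of the broad separations induced by edges of $T^\circ$. We obtain its tree $T_0$ by contracting all other edges. For a node $x$ of $T^\circ$, call the sets $b^+$ with $b\in\sigma_x$ the \emph{branches} at~$x$. Each node $t$ of $T_0$ contains a node $x$ of $T^\circ$ such that every branch at $x$ either comes from a member of $\sigma_t$ or has at most $\beta$ vertices. Indeed, if $\cN_0\ne\emptyset$, then the edges inducing broad separations form a subtree of $T^\circ$, and we take $x$ in this subtree. Otherwise we direct each edge away from a strict side of size at most $\beta$ and take a sink.

\begin{lemma}\label{lem:smallside}
Let $t$ be a node of $T_0$. Every broad separation $r$ that fits $\sigma_t$ has a strict side with at most $h$ vertices in~$H_t$. For every set $Y$ of at most $k$ non-marker vertices, $H_t-Y$ has at most $2h+1$ components.
\end{lemma}
\begin{proof}
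Let $x$ be as above, with bag~$U$. Write $r=(A,B)$, where we may assume that $S:=A\cap U$ has size at most~$k$. Consider the components of $G-U$ that meet~$r^+$. Each lies in a branch at~$x$. At most $k$ of them meet $\partial r$. The others lie in $r^+$ and have their neighbours in~$S$. Among these, the ones with $k$ neighbours lie in branches with adhesion set~$S$, of which there are at most three. The ones with fewer neighbours have at most $qk$ vertices in total. This follows from \eqref{eq:U} with $U'=r^-$, applied to their union if $|S|<k$, and otherwise, for each $y\in S$, to the union of those not adjacent to~$y$.

So $r^+$ is covered by $S$, by $qk$ further vertices and by $k+3$ branches at~$x$. Each branch accounts for at most $\beta$ vertices of~$H_t$. This proves the first assertion. If $H_t-Y$ had $2h+2$ components, then we could split them into two groups of more than $h\ge\beta$ components each. This would be a broad separation contradicting the first assertion.
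\end{proof}

\subsection{Refining the large nodes}

\begin{lemma}\label{lem:refine}
In linear time we can extend $\cN_0$ to a nested set of broad separations that satisfies \ref{P1} and whose small nodes are saturated.
\end{lemma}
\begin{proof}
Let $t$ be a node of $T_0$ that is not small; we work in~$H_t$. A \emph{candidate} is a broad separation $r$ fitting $\sigma_t$ such that $r^+$ has at most $h$ vertices in $H_t$ and includes a full component of $H_t-\partial r$. A full component of $G-\partial r$ gives rise to a full component of $H_t-\partial r$ on the same side. So by Lemma~\ref{lem:smallside}, every tight broad separation that fits $\sigma_t$ is a candidate or the inverse of one.

To find the candidates, first list all connected sets $K$ in $H_t$ with $|K|\le h$ and $|N(K)|\le k$ and with no marker in $N(K)$. This takes constant time per starting vertex, by the usual branching (as in~\cite{FV}): repeatedly put an undecided neighbour of $K$ into $K$ or into $N(K)$, and abandon the branch if a bound is exceeded or a vertex of degree more than $h+k$ enters~$K$. By Lemma~\ref{lem:smallside}, at most $2h+1$ of the listed sets have any given neighbourhood.

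For each $k$-set $X$ that occurs as a neighbourhood, collect the listed sets $K$ with $N(K)\se X$ and $K\cap X=\emptyset$. A single radix sort of all the neighbourhoods together with all their subsets does this for every~$X$. The collected sets are the components of $H_t-X$ with at most $h$ vertices. Trying all their unions yields all candidates with separator $X$ in constant time.

Now go through the candidates, and keep each one that is nested with all those kept so far. As $|H_t|>2h+k$, no two candidates satisfy $r^*\le r'$. So for each vertex $z$ of $H_t$, the kept candidates $r'$ with $z\in r'^+$ form a chain. It has at most $h$ members, and we store it at~$z$. A new candidate $r$ need only be compared with the chains at the vertices of $r^+\cup\partial r$. Indeed, if $r'^+$ avoids $r^+\cup\partial r$, then $r^+$ avoids $r'^+\cup N(r'^+)=r'^+\cup\partial r'$, so $r\le r'^*$. Thus each candidate takes constant time. The chains also give the refined tree, since the next separation above a kept candidate is its successor in any chain that contains it.

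Having done this for all nodes of $T_0$ that are not small, we saturate all small nodes of the refined tree by brute force. Let $r$ be tight, broad and nested with the resulting set. It fits $\sigma_t$ for some node $t$ of~$T_0$. If $t$ is small, then $r$ was added by brute force or was present already. Otherwise $r$ or $r^*$ is a candidate nested with all kept ones, so it was kept. Hence \ref{P1} holds.
\end{proof}

\begin{lemma}\label{lem:small}
Assume \ref{P1}. If some $b\in\sigma_t$ is $\gamma_0$-split, then $t$ is small.
\end{lemma}
\begin{proof}
Apply Key Lemma~\ref{key:split}. In outcome~\ref{sb}, $|H_t|\le2\beta+3k+2\le p$. In outcome~\ref{sa}, let $\{b,u,v\}$ be the triangle. If $u\in\cN$, then $u\in\sigma_t$ as in Lemma~\ref{lem:matched}, and $u^+$ accounts for one vertex of~$H_t$. Otherwise $u$ is not tight, by~\ref{P1}. But $u^-$ includes a full component, by Lemma~\ref{lem:component} for $b\le u^*$. So $u^+\se Z(u)$, and $|u^+|\le qk$ by Lemma~\ref{lem:Z}. The same holds for~$v$. Hence $|H_t|\le1+2(qk+1)+2k\le p$.
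\end{proof}

\subsection{Removing crossed nodes of degree two}

\begin{lemma}\label{lem:window}
The nested set of Lemma~\ref{lem:refine} can be turned into a $\gamma_1$-prepared set in linear time.
\end{lemma}
\begin{proof}
We follow the proof of Lemma~\ref{lem:exist}, but only make local changes. Root the tree at a node of degree at most one, and visit the other nodes from the top down. Suppose that the current node $t_1$ has degree two, and let $c$ be its top. As long as $t_j$ has degree two, let $t_{j+1}$ be its child. Let $Q_j$ be the path $t_1\dots t_j$.

For $j=1,2,\dots$, as long as $Q_j$ exists and $|H_{Q_j}|\le2p$, search $H_{Q_j}$ for a triangle $\{c,u,v\}$ that refines $\sigma_{Q_j}$ at~$c$. At the first success, contract $Q_j$, add $u,v$ and their inverses, and saturate the nodes replacing $Q_j$ by brute force. By Lemma~\ref{lem:degtwo}, the new node with top $c$ does not have degree two. Whether or not we succeed, we continue with the children of the node with top~$c$.

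The skeletons $H_{Q_j}$ grow with $j$ while $t_j$ has degree two, so a visit takes constant time. Visited nodes never change again, so there are $O(|V|)$ visits. All new nodes are saturated and all other nodes keep their stars. Hence \ref{P1} persists, and small nodes remain saturated. By Lemma~\ref{lem:small}, this gives~\ref{P2}. For \ref{P3}, it remains to show the following.

\begin{claim}
If some $s$ $\gamma_1$-splits $c$, then the search at $t_1$ succeeds.
\end{claim}
\begin{cproof}
By Lemma~\ref{lem:small}, $t_1$ is small, so $Q_1$ is searched. Suppose that $Q_j$ is searched without success. Then Key Lemma~\ref{key:split} gives outcome~\ref{sb} for $\sigma_{Q_j}=\{c,c'\}$. So $t_j$ has degree two and $|H_{Q_j}|\le p$. Moreover $\partial s\ne\partial c'$, $\w{s^\pm\cap c'^-}>q$ and $\w{s^\pm\cap c'^+}>\gamma_1-\beta-k=\gamma_0$. Thus $s$ $\gamma_0$-splits $c'^*\in\sigma_{t_{j+1}}$, and $t_{j+1}$ is small by Lemma~\ref{lem:small}. Hence $|H_{Q_{j+1}}|\le2p$, and $Q_{j+1}$ is searched as well. As the tree is finite, some search succeeds.
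\end{cproof}

This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute a $\gamma_1$-prepared set by Theorem~\ref{thm:Kor} and Lemmas~\ref{lem:refine} and~\ref{lem:window}. Triangles, matched edges and $X$-nodes can be recognised from the skeletons. The cyclic orders are obtained by gluing one triangle at a time, and the new leaves by a search for components in each $X$-class. So Construction~\ref{con} takes linear time. By Key Lemma~\ref{key:merge}, the error is at most $qk+2\gamma_1+6q+3k=qk+22q+11k$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

Both lower bounds rest on the following obstruction.

\begin{lemma}\label{lem:obstruction}
Let $\Omega$ be a clique of more than $2k$ vertices in~$G$. Let $r,r'$ be displayed by a cactus-decomposition that displays only $(\le k)$-separations. If $r^+\cup r'^+$ avoids $\Omega$ and has more than $k$ neighbours in~$\Omega$, then $r^+$ and $r'^+$ are disjoint and non-adjacent.
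\end{lemma}
\begin{proof}
The set $r^-\cap r'^-$ meets $\Omega$, so $r^*\not\le r'$. Also $r$ and $r'$ are incomparable, as otherwise all those neighbours would lie in one separator. If $r\le r'^*$, we are done. So suppose that $r$ and $r'$ are not nested.

Let $(U,\bar U)$ and $(U',\bar U')$ be cuts of the cactus $C$ that display them. Each of $U,\bar U$ meets each of $U',\bar U'$. The edges of the first cut lie in a set $F$ that is a bridge, the edge set of a cycle, or the set of edges at a $P$-node; define $F'$ likewise. If $F\ne F'$, then the component of $C-F$ in the direction of $F'$ and the component of $C-F'$ in the direction of $F$ together cover $V(C)$. This would make one of the four intersections empty.

So both cuts use edges at the same $P$-node, or they use alternating pairs of edges on the same cycle. In either case $(U\cup U',\bar U\cap\bar U')$ displays a separation~$r''$. We have $r''^+\supseteq r^+\cup r'^+$ and $r''^-=r^-\cap r'^-$. As $r''^-$ meets $\Omega$, the side $r''^+$ avoids~$\Omega$. So $\partial r''$ contains more than $k$ vertices of~$\Omega$, a contradiction.
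\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Both examples contain a clique $\Omega$ whose size $n$ is large in terms of $q$ and~$k$. Consider a cactus-decomposition with error at most~$d$, where $d$ is less than the claimed bound. Let $s$ be a $k$-separation with $s^+\cap\Omega=\emptyset$, and let $r$ be a displayed separation within edit-distance $d$ of~$s$. Then
\begin{equation}\label{eq:approx}
r^+\cap\Omega=\emptyset\qquad\text{and}\qquad|s^+\sm r^+|\le d,
\end{equation}
since if $r^+$ met $\Omega$, then the edit-distance would be at least $n-k$.

\emph{The bound $q(k-1)$.} We may assume that $q\ge1$ and $k\ge2$. For each $(k-1)$-set $Y\se\Omega$, add a set $I_Y$ of $q$ new vertices with neighbourhood~$Y$. Every separation of order less than $k$ has a strict side that avoids~$\Omega$. If this side meets $I_Y$, then the separator is~$Y$ and the side lies in~$I_Y$. So the graph is $(q,k-1)$-unbreakable.

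For a $k$-set $X\se\Omega$, let $s_X$ have separator $X$ and $s_X^+=\bigcup_{Y\se X}I_Y$, a set of size~$qk$. Let $r_X$ be a displayed separation within distance $d<q(k-1)$ of~$s_X$. By~\eqref{eq:approx}, $r_X^+$ consists of new vertices and meets two sets $I_Y$ with $Y\se X$. So $X\se N(r_X^+)$. For large $n$ we have $\binom nk>q\binom n{k-1}$, so there are $X\ne X'$ with $r_X^+\cap r_{X'}^+\ne\emptyset$. As $|X\cup X'|>k$, this contradicts Lemma~\ref{lem:obstruction}.

\emph{The bound $j:=\lceil k/2\rceil-1$.} We may assume that $j\ge1$. Choose disjoint sets $Y_1,Y_2\se\Omega$ of size $k-j$. Add a clique $I_1\cup I_2$ with $|I_1|=|I_2|=j$, and join $I_i$ completely to~$Y_i$. Consider a nonempty strict side that avoids~$\Omega$. If it meets only $I_i$, then the separator includes the $k$-set $I_{3-i}\cup Y_i$. If it meets both $I_1$ and $I_2$, then the separator includes $Y_1\cup Y_2$, which has size $2(k-j)>k$. So the graph is $k$-connected, and hence $(q,k-1)$-unbreakable for every~$q$.

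Let $s_i$ be the $k$-separation with $s_i^+=I_i$ and $\partial s_i=I_{3-i}\cup Y_i$, and let $r_i$ be a displayed separation within distance $d<j$ of~$s_i$. By~\eqref{eq:approx}, $r_i^+$ avoids $\Omega$ and meets~$I_i$. So $r_1^+\cup r_2^+$ has more than $k$ neighbours in~$\Omega$, while an edge joins $r_1^+$ to~$r_2^+$. This contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

\end{document}
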